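# Freeze-Tag has wake-up time at most five in every normed plane, and less than four in the Euclidean plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon, Casteigts, Gavoille and Hanusse proved that one robot at the origin can wake any swarm in the unit ℓ₁-disk in time 5. We prove that time 5 suffices for every norm on the plane, and that it is needed only when the unit disk is a parallelogram. Our bound depends on the perimeter of the unit disk, and it is exact for a continuum of hexagonal norms. For the Euclidean norm we lower the best known bound from 4.31 to 3.989. The proofs do not use a computer.

## 1. Introduction

In the Freeze-Tag Problem [1], awake robots move at unit speed. A sleeping robot (a *sleeper*) wakes when an awake robot reaches it, and can then help to wake the others. For a norm η on ℝ², the *wake-up ratio* γ(η) is the supremum, over finite sets of sleepers in the unit disk, of the least time needed to wake them all, starting with one awake robot at the origin.

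Let π(η) be half the length of the unit circle, measured in η. By Gołąb's theorem, 3 ≤ π(η) ≤ 4. Moreover, π(η) = 4 exactly when the unit disk is a parallelogram (see [7]). Put

$$\Lambda(\eta)=\max\{\eta(u+v)+\eta(u-v):\ \eta(u)=\eta(v)=1\}.$$

### Previous results

Bonichon, Casteigts, Gavoille and Hanusse [2] proved that γ(ℓ₁) = 5. Using four sleepers at ±u, ±v, they showed that every norm satisfies

$$\gamma(\eta)\ge 1+\Lambda(\eta). \tag{1}$$

They conjectured that equality always holds. To our knowledge, this was known only when the unit disk is a parallelogram.

In the Euclidean plane the conjectured value is 1 + 2√2 ≈ 3.828. The upper bound 5√2 of [2] was improved to

- 5.42 by Alipour, Baghestani, Mirzaei and Sahraei [3];
- 4.63 by Bonichon, Gavoille, Hanusse and Odak [4];
- **4.31** by Alipour, Ahadi and Baghestani [5], with a computer-assisted proof.

The last bound is still listed as the record in [6] (June 2026).

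For arbitrary norms, [2] proves γ(η) < 9.48. Combining [5] with John's theorem gives γ(η) ≤ 4.31√2 < 6.10.

### New results

**Theorem 1.** For every norm η on ℝ²,

$$\gamma(\eta)\le 1+\max\{\pi(\eta),\,11/3\}.$$

In particular γ(η) ≤ 5, with equality if and only if the unit disk is a parallelogram.

This contains the bound γ(ℓ₁) ≤ 5 of [2], and our proof does not use that bound. It also proves the conjecture for infinitely many new norms.

**Corollary 2.** For 0 ≤ x ≤ 1/3, the norm $\eta_x(a,b)=\max\{|a|,|b|,|a+b|/(2-x)\}$ satisfies

$$\gamma(\eta_x)=1+\Lambda(\eta_x)=5-x.$$

**Theorem 3.** In the Euclidean plane,

$$\gamma(\ell_2)\le 2+\frac{\pi}{2}+\frac13\sqrt{\frac{\pi}{2}}<3.989 .$$

This closes two thirds of the gap between 4.31 and the conjectured value. The exact Euclidean value remains open.

The main tool for Theorem 3 is an inequality for arbitrary convex regions. For a compact convex set K in the Euclidean plane, put

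$$\Phi(K)=\tfrac12\operatorname{per}(K)+\tfrac13\sqrt{\operatorname{area}(K)},$$

where the perimeter of a segment is twice its length. The functional Φ is monotone under inclusion.

**Theorem 4.** Let P be a finite set in the Euclidean plane and let p be a vertex of conv P. Two awake robots at p can wake sleepers at all other points of P within time Φ(conv P).

By [2, Theorem 2], for a fixed norm η and a fixed τ > 3 with τ ≥ γ(η), a schedule of duration at most τ for n sleepers can be computed in O(n) time. So the bounds of Theorems 1 and 3 are achieved by linear-time algorithms.

Golden-ratio splitting comes from the split-cone strategy of [2]. Its annular version (Lemma 5), the reduction to two half-annuli, and the two-strip argument in Case 2 of Section 3 follow the crown strategy of [4]. We prove these in the form we need.

## 2. Two lemmas for all norms

Let φ = (1+√5)/2 and ε = φ⁻² < 0.382. We often use φ² = φ + 1 and φ⁻¹ + φ⁻² = 1.

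Sleepers at the same position are treated as one. When a region is divided, each sleeper is assigned to one part containing it. Empty parts are ignored.

Let e(t), t ∈ ℝ, parametrize the unit circle periodically by η-arc length. Write ⟨ρ,t⟩ = ρe(t), and call ρ the *radius* and t the *angle* of this point. A radial move costs the change of radius. A move at constant radius ρ costs at most ρ times the change of angle. Hence

$$\eta\big(\langle\rho,t\rangle-\langle\rho',t'\rangle\big)\le|\rho-\rho'|+\min(\rho,\rho')\,|t-t'|. \tag{2}$$

The *box* [a,b] × I is the set of points ⟨ρ,t⟩ with ρ ∈ [a,b] and t in the interval I.

**Lemma 5 (sweeping).** Suppose the sleepers lie in [a,b] × I, where I has length θ, and put w = b − a. Start at a point ⟨ρ,t⟩ with ρ ∈ [a,b] and t an endpoint of I. Then two robots can wake all sleepers in time bθ + φw, and one robot can do so in time bθ + φ²w.

*Proof.* By symmetry take I = [0,θ] and t = 0. We use induction on the number of sleepers, proving the one-robot bound first at each step.

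A single robot goes to a sleeper of least angle s, in time at most bs + w. By induction, the two robots now there finish in further time b(θ−s) + φw. The total is bθ + φ²w.

Now suppose there are two robots. Since 1/φ > 1/2, we can split [a,b] into two intervals of lengths w/φ and w/φ², the longer one containing ρ. One robot handles the wider box in time at most bθ + φ²(w/φ) = bθ + φw. The other goes to a sleeper of least angle s in the narrower box. By induction that box is finished by time

$$(bs+w)+b(\theta-s)+\varphi\cdot w/\varphi^2=b\theta+\varphi w.\qquad∎$$

The next lemma replaces the bound 1 + φθ of [2] for a sector by a bound of slope one.

**Lemma 6 (sectors).** One robot at the origin can wake all sleepers in [0,1] × I, where I has length θ, in time 1 + θ + ε.

*Proof.* The robot first goes to a sleeper of least radius. It therefore suffices to prove the following statement.

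> Two robots at ⟨ρ,α⟩, with α ∈ I, can wake all sleepers in [ρ,1] × I in time w + θ + ε, where w = 1 − ρ.

We use induction on the number of sleepers. By symmetry take I = [0,θ] and α ≤ θ/2.

Suppose ρ ≤ 1/φ. Split I at θ/φ, so that α lies in the first part. Each robot goes to a sleeper of least radius in its part, and we apply the induction hypothesis there. By (2), the two parts are finished by the times

$$w+(1+\rho)\,\theta/\varphi+\varepsilon\qquad\text{and}\qquad w+\rho\theta+\theta/\varphi^2+\varepsilon .$$

Both are at most w + θ + ε.

Suppose ρ > 1/φ, so that w < ε. If α ≥ w/φ, the robots sweep the angles [0,α] and [α,θ] separately. This takes at most

$$\theta-\alpha+\varphi^2w\le\theta+2w\le w+\theta+\varepsilon .$$

If α < w/φ, both move to ⟨ρ,0⟩ and sweep together. This takes at most

$$\rho\alpha+\theta+\varphi w\le w+\theta+(1-\rho^2)/\varphi\le w+\theta+\varepsilon.\qquad∎$$

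**The opening move.** Both main proofs begin in the same way. The initial robot goes to a sleeper of least radius, whose angle we take to be 0. The two robots then take charge of the angles [0,π(η)] and [−π(η),0], respectively. The two halves are treated alike, so we consider only the first.

Let r be the least radius of a remaining sleeper in this half, and put **w = 1 − r**. Moving radially outwards, the robot reaches ⟨r,0⟩ at time r. All its sleepers lie in [r,1] × [0,π(η)].

## 3. Proof of Theorem 1 and Corollary 2

Put L = max{π(η), 11/3}. We show that the robot can wake all its sleepers, which lie in [r,1] × [0,L], by time 1 + L.

**Case 1: r ≤ 0.362.** The robot wakes a sleeper of radius r by time 3r, and both reach the origin by time 4r. Each handles a sector of angle L/2 using Lemma 6. They finish by time

$$4r+1+L/2+\varepsilon\le 1+L/2+1.83<1+L .$$

From now on r > 0.362, so w < 0.638. Let t be the least angle of a sleeper. The robot moves at radius r to angle t. It then moves radially outwards, waking that sleeper on the way and taking it along. Two robots are thus at ⟨1,t⟩ at time 1 + rt.

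We restart the clock at this moment. The remaining angle and the remaining time are

$$\theta=L-t,\qquad B=L-rt=\theta+wt .$$

**Case 2: t ≥ 1.** If t ≥ φ, the two robots sweep together in time θ + φw ≤ B.

Otherwise put h = wt/φ² ≤ w. One robot sweeps [1−h,1] × [t,L] in time θ + φ²h = B. The other descends to radius 1 − h and sweeps [r,1−h] × [t,L]. It needs time at most

$$h+(1-h)\theta+\varphi^2(w-h)=B+\frac{w}{\varphi^2}\Big(\varphi^4-t(L+\varphi^3-t)\Big).$$

The function t(L + φ³ − t) is increasing on [1,φ]. At t = 1 it equals L − 1 + φ³, which exceeds φ² + φ³ = φ⁴. So this robot also finishes by time B.

**Case 3: t < 1.** Here B ≥ 8/3. Put

$$\sigma=B-2-\varepsilon>1/4 .$$

By Lemma 6, a robot starting at ⟨1,t⟩ can go to the origin and wake any sector of angle σ by time B. So we are done if all remaining sleepers have angle at least L − σ.

Otherwise let g = ⟨1−y, t+s⟩ be a remaining sleeper of least angle. Thus 0 ≤ y ≤ 1, s ≥ 0 and t + s < L − σ. One of our two robots goes to g, so that a *pair* of robots is at g by time y + (1−y)s. The other robot, the *spare*, is free from time 0. There are two plans.

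*Plan A.* The spare goes to the origin and handles the angles [L−σ, L]. The pair sweeps the angles [t+s, L−σ] and finishes by time

$$y+(1-y)s+(\theta-\sigma-s)+\varphi w .$$

So Plan A succeeds if

$$y(1-s)\le U:=\sigma+wt-\varphi w .$$

*Plan B.* Put z = (1−y)s and suppose z ≤ 1/4. The pair reaches the origin by time 1 + z. By Lemma 6, each of its members can wake a sector of angle σ − z > 0 by time B. In the same time, the spare can sweep an interval of angles of length B − φ²w > 0 starting at t. These three intervals can cover [t,L] if B − φ²w + 2(σ−z) ≥ θ, that is, if

$$(1-y)s\le V:=\sigma+\tfrac12\,(wt-\varphi^2w).$$

We claim that U, V > 1/4. Since L − 2 − ε > 1.284,

$$U>1.284-t+w(2t-\varphi),\qquad V>1.284-t+\tfrac12w(3t-\varphi^2).$$

Both right-hand sides are affine in t. At t = 1 both are at least 0.284. At t = 0 both are at least 1.284 − 0.638φ > 0.251. This proves the claim.

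Finally, one of y(1−s) and (1−y)s is at most 1/4. If s ≥ 1, the first is nonpositive. If s < 1, both are nonnegative and their product is y(1−y)·s(1−s) ≤ 1/16. Hence one of the two plans succeeds, and γ(η) ≤ 1 + L.

If the unit disk is not a parallelogram, then π(η) < 4, so γ(η) < 5. If it is a parallelogram, then Λ(η) = 4, so γ(η) = 5 by (1). ∎

**Proof of Corollary 2.** The unit disk of $\eta_x$ is the convex hull of ±(1,−1), ±(1,1−x) and ±(1−x,1). Three consecutive sides have lengths 2 − x, x and 2 − x. So $\pi(\eta_x)=4-x\ge 11/3$, and Theorem 1 gives $\gamma(\eta_x)\le 5-x$.

The unit vectors u = (1,−1) and v = (1−x,1) satisfy $\eta_x(u-v)=2$ and $\eta_x(u+v)=2-x$. By (1), $\gamma(\eta_x)\ge 1+\Lambda(\eta_x)\ge 5-x$. ∎

## 4. Proof of Theorem 4

From now on all distances are Euclidean. We use induction on |P|. Let K = conv P. If K is a point or a segment, one robot walks along it. So assume that K has positive area.

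### Step 1: a balanced chord

For q ∈ ∂K, the chord pq divides K into two convex pieces. Let A₁, A₂ be their areas, and let ℓ₁, ℓ₂ be the lengths of the corresponding arcs of ∂K from p to q. As q travels once around ∂K, starting and ending at p, the difference

$$\big(\ell_1+\tfrac13\sqrt{2A_1}\big)-\big(\ell_2+\tfrac13\sqrt{2A_2}\big)$$

varies continuously and changes sign. Choose q ≠ p where it vanishes. Each of the two terms then equals their average, which is at most Φ(K) by concavity of the square root.

Give one piece to each robot. Let C be one of the pieces. It is bounded by the chord pq and an arc Γ of length ℓ, and it has area A. Let Q ≠ ∅ be its set of sleepers. It suffices to show that one robot at p can wake Q in time

$$\ell+\tfrac13\sqrt{2A}. \tag{3}$$

### Step 2: cutting off a triangle

Let d > 0 be the least distance from p to a vertex of conv Q. The robot goes to such a vertex. Since |Q| < |P|, induction shows that Q can be woken by time d + Φ(conv Q). All quantities scale linearly, so we normalize d = 1.

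The piece C is the union of the segments [p,x] with x ∈ Γ. Let a and q′ be the first and the last point of Γ at distance at least 1 from p. In particular |pa| = 1.

For x outside the subarc from a to q′, the segment [p,x] lies in the open unit disk about p, so it contains no vertex of conv Q. Hence conv Q lies in the convex set bounded by pa, this subarc, and q′p. Replacing C by this set, and q by q′, increases neither ℓ nor A. So we may assume that Γ begins with the unit segment pa, and that

$$c:=|pq|\ge 1 .$$

Let β be the angle apq. We have β < π because p is a vertex of K. If β = 0, then C is a segment starting at p, and the robot walks along it in time at most ℓ. So assume β > 0, and put s = sin(β/2) ∈ (0,1).

Let a′ be the point of [p,q] with |pa′| = 1. Then |aa′| = 2s, and the triangle paa′ has area

$$\Delta=s\sqrt{1-s^2}.$$

Apart from a and a′, this triangle lies in the open unit disk about p. So conv Q lies in the part of C on or beyond the line aa′. That part is convex, with perimeter (ℓ−1) + (c−1) + 2s and area A − Δ. Therefore

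$$1+\Phi(\operatorname{conv}Q)\le \frac{\ell+c}{2}+s+\frac13\sqrt{A-\Delta}.$$

To obtain (3), it remains to prove

$$s-\frac{\ell-c}{2}\le\frac13\Big(\sqrt{2A}-\sqrt{A-\Delta}\Big). \tag{4}$$

### Step 3: proof of (4)

Define λ by 1 + |aq| − c = 2λs. The triangle inequality gives 0 ≤ λ ≤ 1. Since ℓ ≥ 1 + |aq|, the left side of (4) is at most s(1−λ). The right side is positive, so we may assume λ < 1.

The law of cosines gives |aq|² = (c−1)² + 4cs². Substituting |aq| = c − 1 + 2λs yields

$$s=\frac{\lambda(c-1)}{c-\lambda^2}.$$

Now (c−λ²)² − λ²(c−1)² = (1−λ²)(c²−λ²), and c² − λ² ≥ c²(1−λ²). Hence

$$\frac{s}{\sqrt{1-s^2}}=\frac{\lambda(c-1)}{\sqrt{(1-\lambda^2)(c^2-\lambda^2)}}\le\Big(1-\frac1c\Big)\frac{\lambda}{1-\lambda^2}.$$

Also,

$$\frac{\lambda(1-\lambda)}{1+\lambda}=3-(1+\lambda)-\frac{2}{1+\lambda}\le 3-2\sqrt2=(\sqrt2-1)^2 .$$

Together these give

$$s^2(1-\lambda)^2\le(\sqrt2-1)^2\Big(1-\frac1c\Big)\Delta .$$

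The triangle paq lies in C, so A ≥ cΔ. Put v = √(Δ/A) ∈ (0,1]. Then 1 − 1/c ≤ 1 − v². Since √2 − 1 < 5/12, we obtain

$$s(1-\lambda)\le\tfrac5{12}\,v\sqrt{1-v^2}\,\sqrt A .$$

The right side of (4) equals $\frac13\big(\sqrt2-\sqrt{1-v^2}\big)\sqrt A$. So (4) follows from

$$(1-v^2)\big(1+\tfrac54v\big)^2\le 2\qquad(0\le v\le1).$$

By differentiation, the maximum of the left side is attained where 10v² + 4v − 5 = 0, that is, at v = (√54 − 2)/10. Its value there is 1.987…, which is less than 2. This proves Theorem 4. ∎

## 5. Proof of Theorem 3

Let T = 2 + π/2 + (1/3)√(π/2) = 3.9885…. After the opening move, one robot is at ⟨r,0⟩ at time r, and its sleepers lie in [r,1] × [0,π]. Recall that w = 1 − r.

Let t be the least angle of these sleepers, and let f be the one of largest radius at that angle. All the sleepers lie in a closed half-plane bounded by the line ℝe(t), and f is extreme among those on that line. So f is a vertex of their convex hull.

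The robot goes straight to f. The distance from ⟨r,0⟩ to ⟨ρ,t⟩ increases with ρ for ρ ≥ r. So two robots are at f by time r + D, where

$$D=|\langle r,0\rangle-\langle1,t\rangle|=\sqrt{w^2+4rx^2},\qquad x=\sin(t/2)\in[0,1].$$

For fixed t, the distance D is a convex function of r. We will use the elementary bounds

$$t\ge2x+\tfrac13x^3,\qquad \cos(t/2)\le1-\tfrac12x^2,\qquad \sin t\ge2x(1-x^2). \tag{5}$$

### Case 1: r ≤ 4/5

The convex hull of [r,1] × [t,π] has half-perimeter (π−t)/2 + w + r cos(t/2) and area (π − t − r² sin t)/2. The tangent to the square root at π/2 gives

$$\tfrac13\sqrt{(\pi-t-r^2\sin t)/2}\le\tfrac13\sqrt{\pi/2}-0.066\,(t+r^2\sin t),$$

because 1/(12√(π/2)) > 0.066. By Theorem 4, the robots therefore finish by time T provided that

$$D+r\cos(t/2)\le1+0.566\,t+0.066\,r^2\sin t .$$

Since r² ≥ 1.6r − 0.64, it suffices to prove

$$D+r\cos(t/2)\le1+0.566\,t+0.066\,(1.6r-0.64)\sin t . \tag{6}$$

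The left side is convex in r and the right side is affine in r. So we need only check r = 0 and r = 4/5.

At r = 0 we have D = 1, and (6) follows from sin t ≤ t.

At r = 4/5 we have D² = 0.04 + 3.2x². By (5), and since x³ ≥ x² − x/4,

$$\begin{aligned}1+0.566\,t+0.04224\sin t-0.8\cos(t/2)&\ge0.2+1.216x+0.4x^2+0.1x^3\\&\ge0.2+1.19x+0.5x^2=:R .\end{aligned}$$

Using x³ ≥ x² − x/4 once more,

$$\begin{aligned}R^2-D^2&=x\,(0.476-1.5839x+1.19x^2+0.25x^3)\\&\ge x\,(0.476-1.6464x+1.44x^2).\end{aligned}$$

The last quadratic is positive, because 1.6464² < 2.72 < 4 · 0.476 · 1.44. Hence D ≤ R, which proves (6).

### Case 2: r > 4/5

Now w < 1/5. The two robots at f have time B = T − r − D left. Put

$$\ell=B-\varphi^2w=T-1-\varphi w-D .$$

Since D ≤ 2, we have ℓ > 0.66. By Lemma 5, one robot wakes the sleepers with angles in [t, t+ℓ] in time B.

If any sleepers have larger angle, the other robot goes straight to one of least angle among them. Call it g, and let its angle be t + s, so that ℓ < s ≤ π − t. The radii ρ, ρ′ of f and g lie in [4/5, 1], so

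$$(\rho-\rho')^2\le(1-\rho\rho')/5\le4(1-\rho\rho')\sin^2(s/2),$$

where the last step uses 0.66 < s ≤ π. Consequently

$$|fg|^2=(\rho-\rho')^2+4\rho\rho'\sin^2(s/2)\le4\sin^2(s/2).$$

The two robots at g sweep the remaining angles. Since 2 sin(s/2) − s is decreasing in s, the time used after leaving f is at most

$$2\sin(s/2)+(\pi-t-s)+\varphi w\le2\sin(\ell/2)-\ell+\pi-t+\varphi w .$$

This is at most B = ℓ + φ²w provided that

$$2\ell-2\sin(\ell/2)+w+t\ge\pi . \tag{7}$$

On [0,π], the function 2 sin(ℓ/2) − 0.6ℓ has maximum 1.6 − 1.2 arccos(0.6) < 0.488. So (7) follows from 1.4ℓ + w + t ≥ π + 0.488. Substitute the value of ℓ, and note that 1.4(T−1) − π − 0.488 > 0.55 and 1.4φ − 1 < 1.27. It then suffices to prove

$$1.4\,D+1.27\,w\le t+0.55\qquad(0\le w\le 1/5). \tag{8}$$

The left side is convex in w, so we need only check the endpoints.

At w = 0 we have D = 2x. By (5),

$$1.4D-t\le 0.8x-x^3/3\le\tfrac23(0.8)^{3/2}<0.48 .$$

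At w = 1/5 we need 1.4D ≤ t + 0.296. The AM–GM inequality gives 0.592 + 0.592 + (4/3)x³ ≥ 2.3x. With (5), this yields

$$\begin{aligned}(t+0.296)^2&\ge0.087+1.184x+4x^2+\tfrac43x^4\\&\ge0.087+6.3x^2\\&\ge1.96\,(0.04+3.2x^2)=(1.4D)^2 .\end{aligned}$$

This proves (8) and completes the proof of Theorem 3. ∎
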